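\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xh}{\overline{x}}
\newcommand{\yl}{\underline{y}}
\newcommand{\yh}{\overline{y}}
\newcommand{\mul}{\underline{\mu}}
\newcommand{\muh}{\overline{\mu}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{The Price and Variety of Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary sells statistical tests to a sender who wants to sway a receiver and whose payoff is affine in a private type. Boleslavsky and Kolb show that three tests are optimal with two states, three actions, constant-sum stakes, and a regular, suitably bounded type distribution. We solve the problem for every finite decision problem and every type distribution with a finite mean, and we determine how large the menu can be. With $m$ states and $n$ actions, the worst-case number of tests is $\Theta(n^{\lfloor m^2/4\rfloor})$ for each fixed $m$, even if the sender cares only about the action and his type is uniform. With two states and general payoffs it is exactly $4n-3$. We also characterize the optimal coercive threat in the same generality.
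\end{abstract}

\begin{quote}
Any customer can have a car painted any colour that he wants so long as it is black.
---Henry Ford, \emph{My Life and Work}, 1922
\end{quote}

\section{Introduction}

A consultancy that produces evidence for lobbyists must decide which studies to offer and what to charge for each. Its clients know their own agendas better than it does. The official whom they hope to sway may have many policies to choose from and many facts to weigh.

Boleslavsky and Kolb (2024), henceforth BK, model this market as a screening problem. Their main result (their Propositions 1 and 2) is that the optimal menu consists of two efficient tests and a neutral test that all senders value equally. It assumes a binary state, three actions, and sender payoffs that are state independent and constant sum. It also assumes a continuous positive density, two monotone virtual types, and bounds on the type space. We remove all of these assumptions, keeping only that the sender's payoff is affine in a scalar type.

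We first describe the optimal menu (Proposition \ref{prop:menu}). The decision problem determines a finite \emph{catalogue} of tests, made up of the efficient tests and one neutral test. The type distribution determines only the prices. Each step away from the neutral test is priced separately, as by a monopolist in one direction and as by a monopsonist in the other. In BK's model, three tests therefore suffice for every distribution within their type bounds, and five suffice without the bounds.

Our main result finds what replaces the number three in general (Proposition \ref{prop:size}). With two states and $n\ge3$ actions, the intermediary never needs more than $4n-3$ tests, and she sometimes needs that many. With $m$ states the worst case has order $n^{\lfloor m^2/4\rfloor}$, which is $n^2$, $n^4$, $n^6$ and $n^9$ for three, four, five and six states. The exponent is a product of two effects. The receiver's best-reply regions can have about $n^{\lfloor m/2\rfloor}$ corners, and $J$ corners can be combined into about $J^{\lceil m/2\rceil}$ efficient tests. The difficulty is to make both effects maximal at once, with a sender who does not care about the state.

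Finally, we let the intermediary threaten to run a test if the sender declines (Proposition \ref{prop:coercion}). BK give sufficient conditions for one threat to be optimal in one class of environments. We show that the choice of threat is always a concave problem in one variable, and obtain necessary and sufficient conditions.

\paragraph{Related Literature.} The model combines persuasion (Kamenica and Gentzkow, 2011) with screening (Mussa and Rosen, 1978; Myerson, 1981). Unlike in Bergemann, Bonatti and Smolin (2018), the buyer of information is not the decision maker.

The method behind Proposition \ref{prop:menu} is classical. Pricing each increment separately is the demand-profile approach of Wilson (1993), and two-sided price schedules appear in Glosten (1989). Countervailing incentives are studied by Lewis and Sappington (1989) and Jullien (2000). Balestrieri, Izmalkov and Leao (2021), Loertscher and Muir (2024), and Pernoud and Yang (2025) study sales of several goods to types on a line. Yang (2026) obtains menus that are optimal for all distributions when higher types value every allocation more, which fails here. Our part in Proposition \ref{prop:menu} is to reduce the sale of influence to this method and to verify it without distributional assumptions.

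Lahr and Niemeyer (2024) bound menu size in one-dimensional linear screening by the number of feasibility constraints. Here those constraints come from the receiver's obedience, and counting them is the problem. Our upper bound applies McMullen's (1970) theorem twice. The lower bound uses a folding identity in the tradition of Amenta and Ziegler (1999), Ben-Tal and Nemirovski (2001), and Yarotsky (2017). The new steps are to nest two such constructions inside one decision problem and to remove the state dependence of the sender's payoff. We know of no earlier tight bound for this question.

Threats against non-participants go back to Jehiel, Moldovanu and Stacchetti (1996). Figueroa and Skreta (2009) and Dworczak and Muir (2024) study type-dependent outside options chosen by a designer.

\section{Model}

There are three players: a sender (he), an intermediary (she), and a receiver (it). The state $\omega$ lies in a set $\Omega$ with $m\ge2$ elements, and the common prior $\mu_0$ has full support.

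\paragraph{Receiver.} The receiver picks one of $n$ actions $a\in A$ and obtains $v(a,\omega)$. No two actions give it the same payoff in every state; this matters only for Proposition \ref{prop:size}. Without information it takes a fixed default action, which is optimal at $\mu_0$.

\paragraph{Sender.} A sender who pays $p$ obtains
\[
\alpha(a,\omega)+\theta\,\beta(a,\omega)-p .
\]
His private type $\theta$ is independent of the state. It has an arbitrary distribution on a Borel set $\Theta\subseteq\R$, with $\E|\theta|<\infty$. By adding constants, we give $\alpha$ and $\beta$ mean zero under the default action. Payoffs are \emph{state independent} if $\alpha$ and $\beta$ depend only on $a$.

\paragraph{Intermediary.} As in BK, a \emph{test} is a rule $\Omega\to\Delta(A)$ whose recommendations the receiver is willing to follow. The intermediary sells tests to maximize expected revenue.

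\paragraph{Timing.} The intermediary posts a menu of tests and prices, and the sender buys one or declines. If he buys, the receiver sees the test and follows its recommendation. Otherwise it takes the default action.

\section{Preliminaries}

\paragraph{From Tests to Bundles.} A test matters to the sender only through its \emph{bundle} $(x,y)=(\E\beta,\E\alpha)$, which type $\theta$ values at $y+\theta x$. We call $x$ the \emph{slant} of the test. Let $K$ be the set of bundles of all tests. It contains $(0,0)$.

\paragraph{Intermediary's Problem.} She chooses a measurable menu $(x,y,p):\Theta\to K\times\R$ to maximize $\E p(\theta)$ subject to, for all $\theta,\theta'\in\Theta$,
\begin{align}
y(\theta)+\theta x(\theta)-p(\theta)&\ge y(\theta')+\theta x(\theta')-p(\theta'),\tag{IC}\\
y(\theta)+\theta x(\theta)-p(\theta)&\ge0.\tag{IR}
\end{align}

\paragraph{Implementable Set.} Extend payoffs to beliefs by taking expectations. The \emph{cell} $C_a$ is the polytope of beliefs at which $a$ is a best reply. Define the polytope
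\[
P=\conv\{(\mu,\beta(a,\mu),\alpha(a,\mu)) : a\in A,\ \mu\in C_a\}.
\]

\begin{lemma}[Implementable Bundles]\label{lem:K}
$K=\{(x,y):(\mu_0,x,y)\in P\}$.
\end{lemma}

Thus $K$ is a convex polygon, possibly degenerate. Write
\[
K=\{(x,y):\xl\le x\le\xh,\ \yl(x)\le y\le\yh(x)\},
\]
with $\yh$ concave and $\yl$ convex. Throughout, primes on functions denote right derivatives.

\section{Screening}

\subsection{First Best}

If the type were known, the intermediary would collect the persuasion value
\[
V(\theta)=\max_{(x,y)\in K}\,(y+\theta x).
\]
The affine pieces of $V$ on $\R$ correspond to the vertices of the graph of $\yh$, endpoints included. We call these vertices the \emph{efficient bundles}.

Raising the slant at $z$ lowers $\yh$ at the rate $c(z)=-\yh{}'(z)$. This nondecreasing step function acts as a marginal cost: the $z$th unit of slant creates surplus $\theta-c(z)$.

\begin{definition}[Catalogue]
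The catalogue consists of the efficient bundles and the \emph{neutral bundle} $(0,\yh(0))$.
\end{definition}

\subsection{Optimal Menu}

Consider selling one unit that costs $c$, or buying one unit that is worth $c$:
\[
\pi^+(c)=\max_{t\ge c}\,(t-c)\Pr(\theta\ge t),\qquad
\pi^-(c)=\max_{t\le c}\,(c-t)\Pr(\theta\le t).
\]
Let $t^+(c)$ and $t^-(c)$ be the maximizers closest to $c$. Set $\tau(z)=t^+(c(z))$ for $z>0$ and $\tau(z)=t^-(c(z))$ for $z<0$. At these prices, type $\theta$ buys and sells the units
\begin{align*}
Z^+(\theta)&=\{z\in(0,\xh):\theta\ge\tau(z),\ \theta>c(z)\},\\
Z^-(\theta)&=\{z\in(\xl,0):\theta\le\tau(z),\ \theta<c(z)\}.
\end{align*}

\begin{proposition}[Optimal Menu]\label{prop:menu}
The maximal revenue is
\begin{equation}\label{eq:rev}
\yh(0)+\int_0^{\xh}\pi^+(c(z))\,dz+\int_{\xl}^0\pi^-(c(z))\,dz .
\end{equation}
It is attained by the following menu, which uses only catalogue bundles ($|\cdot|$ denotes length):
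\[
x(\theta)=|Z^+(\theta)|-|Z^-(\theta)|,\qquad y(\theta)=\yh(x(\theta)),\qquad
p(\theta)=y(\theta)+\int_0^{x(\theta)}\tau(z)\,dz .
\]
Suppose that $\theta$ has no atoms and that each pricing problem in \eqref{eq:rev} with positive value has a unique solution. Then every optimal menu agrees with this one almost surely.
\end{proposition}

No ironing is needed, because optimal prices rise with cost whatever the distribution. Each type's slant lies between zero and a slant that is efficient for him. A sender who is held back in this way stops at the neutral bundle or at some other efficient bundle. This explains BK's finding that a type may buy another type's efficient test.

\subsection{Balanced and Unbalanced Environments}

In BK's model the state is binary and $0<\mul<\mu_0<\muh<1$. The receiver takes $L$ at beliefs below $\mul$, takes $R$ above $\muh$, and takes the default in between. The sender obtains $1-\theta$, $\theta$ and $0$, respectively. A test that induces $L$ and $R$ with probabilities $(q_L,q_R)$ has $x=q_R-q_L$ and $y=q_L$.

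By BK's Lemma 1, the feasible pairs $(q_L,q_R)$ form a pentagon with vertices $(0,0)$ and
\[
L_0^*=\Big(\tfrac{\muh-\mu_0}{\muh-\mul},0\Big),\quad
L^*=\Big(\tfrac{1-\mu_0}{1-\mul},\tfrac{\mu_0-\mul}{1-\mul}\Big),\quad
R^*=\Big(1-\tfrac{\mu_0}{\muh},\tfrac{\mu_0}{\muh}\Big),\quad
R_0^*=\Big(0,\tfrac{\mu_0-\mul}{\muh-\mul}\Big).
\]
The edges $L_0^*L^*$, $L^*R^*$ and $R^*R_0^*$ have slopes $\kappa_L=(\muh-\mul)/(1-\muh)$, $-1$ and $\kappa_R=\mul/(\muh-\mul)$. The middle edge always lies on the graph of $\yh$, with $c=\half$. The first does so if and only if $\kappa_L>1$, with $c=c_L\equiv1/(1-\kappa_L)$. The last does so if and only if $\kappa_R<1$, with $c=c_R\equiv1/(1-\kappa_R)$.

BK call the environment \emph{balanced} if $\muh<2\mu_0<1+\mul$; the neutral test is then $(q_L,q_R)=(\half,\half)$. They call it \emph{unbalanced} if $2\mu_0<\muh$; the neutral test is then the point $B$ of $R^*R_0^*$ with $q_L=q_R$. Proposition \ref{prop:menu} now reads as follows.

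\begin{corollary}[Three Actions]\label{cor:BK}
For every type distribution with a finite mean, it is optimal to assign tests in the following order as $\theta$ rises, switching at the cutoffs shown:
\begin{align*}
\text{balanced:}&\quad L_0^*\xrightarrow{t^-(c_L)}L^*\xrightarrow{t^-(1/2)}(\half,\half)\xrightarrow{t^+(1/2)}R^*\xrightarrow{t^+(c_R)}R_0^*,\\
\text{unbalanced:}&\quad L_0^*\xrightarrow{t^-(c_L)}L^*\xrightarrow{t^-(1/2)}R^*\xrightarrow{t^-(c_R)}B\xrightarrow{t^+(c_R)}R_0^*.
\end{align*}
The test $L_0^*$ is omitted unless $\kappa_L>1$ and some types are below $c_L$. The test $R_0^*$ is omitted unless $\kappa_R<1$ and some types are above $c_R$.
\end{corollary}

BK's type bounds remove the two outer tests. Their monotone virtual types then turn the cutoffs into first-order conditions, which gives their Propositions 1 and 2. They also discuss the outer tests for regular distributions.

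\subsection{The Number of Tests}

Let $\N(m,n)$ be the least number such that, in every environment with $m$ states and $n$ actions and for every type distribution, some optimal menu uses at most that many tests. The uninformative test counts if some type receives it.

\begin{proposition}[Menu Size]\label{prop:size}\leavevmode
\begin{enumerate}
\item[(i)] If $\theta$ is uniform on $[-\Lambda,\Lambda]$ and $\Lambda$ is large enough, every optimal menu sells every catalogue bundle with positive probability. Hence $\N(m,n)$ is the largest possible size of the catalogue.
\item[(ii)] $\N(2,n)=4n-3$ for every $n\ge3$.
\item[(iii)] For each $m\ge2$ there are constants $0<\underline\gamma_m\le\overline\gamma_m$ such that, for all $n$,
\[
\underline\gamma_m\,n^{\lfloor m^2/4\rfloor}\le\N(m,n)\le\overline\gamma_m\,n^{\lfloor m^2/4\rfloor}.
\]
The lower bound holds with state-independent payoffs and a uniform type.
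\end{enumerate}
\end{proposition}

The lower bound in (iii) uses the self-similarity of a parabola. The gap between a parabola and its chord has the same shape on all intervals of a given length, so one fine approximation can be reused on every interval of a coarse grid. Each reuse costs two dimensions and multiplies the number of vertices.

We apply this idea once to shape the receiver's cells, and again to arrange the cells around the prior. The sender's payoffs are then encoded in small displacements of the posteriors. Because posteriors must average to the prior, these displacements show up in the probabilities of actions, and so matter to a sender with state-independent payoffs.

\section{Extension: Coercion}

Now let the intermediary commit to a bundle $(x_0,y_0)\in K$ that she implements if the sender declines. The right side of (IR) becomes $y_0+\theta x_0$. Define
\[
w(z)=-\yl{}'(z),\qquad \psi(c)=c+\pi^+(c)-\pi^-(c).
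\]
Moving the threat by one unit along the lower boundary of $K$ lowers $y_0$ by $w(z)$. It also hands the sender a unit of slant. The intermediary bears the cost of that unit and loses the profit from selling it, but she can now profit from buying it back. Her net loss from the handover is $\psi(c(z))$.

\begin{proposition}[Optimal Coercion]\label{prop:coercion}
The function $\psi$ is nondecreasing. The maximal revenue with coercion is the maximum over $[\xl,\xh]$ of the concave function
\[
H(x_0)=\yh(x_0)-\yl(x_0)+\int_{x_0}^{\xh}\pi^+(c(z))\,dz+\int_{\xl}^{x_0}\pi^-(c(z))\,dz .
\]
A threat $(x_0,y_0)$ is optimal if and only if $y_0=\yl(x_0)$ and
\[
w(z)\ge\psi(c(z))\ \text{ on }(\xl,x_0),\qquad w(z)\le\psi(c(z))\ \text{ on }(x_0,\xh).
\]
Given the threat, Proposition \ref{prop:menu} applied to $K-(x_0,y_0)$ yields an optimal menu. It uses only efficient bundles and $(x_0,\yh(x_0))$.
\end{proposition}

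\begin{corollary}[Coercion with Three Actions]\label{cor:coercion}
In BK's model:
\begin{enumerate}
\item[(i)] Coercion strictly raises revenue if and only if $\psi(\half)\notin[0,1]$ in a balanced environment, and if and only if $\psi(c_R)\notin[0,1]$ in an unbalanced one.
\item[(ii)] In an unbalanced environment, the threat $(q_L,q_R)=(1-2\mu_0/\muh,\,0)$ is optimal if and only if $\psi(\half)\le1\le\psi(c_R)$.
\end{enumerate}
\end{corollary}

Under their assumptions, BK prove that this threat is optimal when $t^+(\half)\le1<t^-(c_R)$. Their condition implies ours, because $t^-(c)\le\psi(c)\le t^+(c)$.

For an example that they do not cover, take a balanced environment and a uniform type whose support contains $\half$. Then $\psi(\half)=\frac14+\half\E\theta$, so coercion pays exactly when $\E\theta\notin[-\half,\frac32]$. In BK's benchmark where participants' types are observed, the corresponding interval is $[0,1]$.

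\section{Model Assumptions}

\subsection{Intermediary Payoffs}
Suppose that the intermediary also has a stake $\eta(a,\omega)$ in the decision, with mean zero under the default action. Replacing $\alpha$ by $\alpha+\eta$ and $p$ by $p+\E\eta$ leaves (IC) and (IR) unchanged and turns her objective into revenue. Proposition \ref{prop:menu} and the upper bounds in Proposition \ref{prop:size} therefore continue to apply.

\subsection{Sender Payoffs}
All of our results use a scalar type that enters affinely. A finite catalogue should not be expected with multidimensional types: Lahr, Niemeyer and Pycia (2026) show that optimal monopoly menus are then generically infinite. The example that attains $4n-3$ uses state-dependent payoffs. For state-independent payoffs, and for $m\ge3$, we determine the order of the worst case but not its exact value.

\section{Conclusion}

The decision problem fixes the tests that an intermediary may need to sell, and the type distribution fixes their prices through one-unit monopoly and monopsony problems. The same problems determine her best threat. The structure found by BK, efficient tests together with one neutral test, holds in general. The small size of their menu does not, and the worst case has order $n^{\lfloor m^2/4\rfloor}$.

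\section{Appendix}

\subsection{Proof of Lemma \ref{lem:K}}
Under a test, recommendation $a$ induces a posterior in $C_a$, and the posteriors average to $\mu_0$. Hence $(\mu_0,x,y)\in P$. Conversely, write $(\mu_0,x,y)\in P$ as a convex combination of the generating points. Cells are convex and payoffs are affine in the belief, so we can merge terms to obtain one belief $\mu_a\in C_a$, with weight $q_a$, for each action used. As in Kamenica and Gentzkow (2011), recommending $a$ in state $\omega$ with probability $q_a\mu_a(\omega)/\mu_0(\omega)$ is a test with bundle $(x,y)$. \qed

\subsection{Proof of Proposition \ref{prop:menu}}

\noindent\textit{Step 1. Prices exist and are monotone.} Let $D(t)=\Pr(\theta\ge t)$. On $[c,\infty)$ the function $(t-c)D(t)$ is nonnegative and upper semicontinuous, and it vanishes at infinity because $\E|\theta|<\infty$. So it has a smallest maximizer $t^+(c)$.

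Take $c_1<c_2$, write $t_i=t^+(c_i)$, and suppose that $t_2<t_1$. Since $t_2\ge c_1$, minimality of $t_1$ gives $(t_1-c_1)D(t_1)>(t_2-c_1)D(t_2)$. Since $D(t_1)\le D(t_2)$, it follows that $(t_1-c_2)D(t_1)>(t_2-c_2)D(t_2)$, a contradiction. The argument for $t^-$ is symmetric. As $t^-(c)\le c\le t^+(c)$, the function $\tau$ is nondecreasing.

\medskip\noindent\textit{Step 2. The menu is feasible and earns \eqref{eq:rev}.} By monotonicity, each of $Z^\pm(\theta)$ is empty or an interval with an endpoint at zero. At most one is nonempty, because $c$ is nondecreasing. Both $c$ and $\tau$ are constant between consecutive catalogue slants, so $x(\theta)$ is a catalogue slant.

Type $\theta$ obtains $\int_0^x(\theta-\tau(z))\,dz$ from the option with slant $x$. The integrand is nonnegative to the left of $x(\theta)$ and nonpositive to the right. This gives (IC), and comparison with $x=0$ gives (IR). Finally,
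\[
p(\theta)=\yh(0)+\int_{Z^+(\theta)}(\tau-c)\,dz+\int_{Z^-(\theta)}(c-\tau)\,dz .
\]
A unit $z>0$ with $\tau(z)>c(z)$ is bought exactly when $\theta\ge\tau(z)$, and symmetrically for $z<0$. Taking expectations gives \eqref{eq:rev}.

\medskip\noindent\textit{Step 3. No menu earns more.} Take any menu satisfying (IC) and (IR). For real $t$ and $z$, define
\[
U(t)=\max\Big\{0,\ \sup_{\theta\in\Theta}\,[y(\theta)+tx(\theta)-p(\theta)]\Big\},\qquad
T(z)=\sup_{t\in\R}\,[tz-U(t)].
\]
On $\Theta$, the function $U$ is the sender's equilibrium utility. The function $T$ is convex and lower semicontinuous, with $T(0)=-\inf U\le0$. For each $\theta\in\Theta$ we have $T(x(\theta))=p(\theta)-y(\theta)$, and $\theta$ is a subgradient of $T$ at $x(\theta)$. In particular, $T$ is finite and absolutely continuous between $0$ and $x(\theta)$, so
\begin{equation}\label{eq:p}
p(\theta)=\yh(0)+T(0)-[\yh(x(\theta))-y(\theta)]+\int_0^{x(\theta)}[T'(z)-c(z)]\,dz .
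\end{equation}
By the subgradient property, $0<z<x(\theta)$ implies $\theta\ge T'(z)$, and $x(\theta)<z<0$ implies $\theta\le T'(z)$. Hence
\begin{equation}\label{eq:unit}
\begin{aligned}
[T'(z)-c(z)]\Pr(x(\theta)>z)&\le\pi^+(c(z))&&\text{for }z>0,\\
[c(z)-T'(z)]\Pr(x(\theta)<z)&\le\pi^-(c(z))&&\text{for }z<0,
\end{aligned}
\end{equation}
where a left side is read as zero if the probability is zero. Take expectations in \eqref{eq:p}. The positive parts are integrable by \eqref{eq:unit}, so the integrals can be exchanged, and revenue is at most \eqref{eq:rev}.

\medskip\noindent\textit{Step 4. Uniqueness.} An optimal menu has $T(0)=0$, $y=\yh(x)$ almost surely, and equality in \eqref{eq:unit} for almost every $z$. Take such a $z>0$.

If $\pi^+(c(z))>0$, then $T'(z)$ solves the pricing problem. So $T'(z)=\tau(z)$, and the events $\{x(\theta)>z\}$ and $\{\theta\ge\tau(z)\}$ agree almost surely. If $\pi^+(c(z))=0$, then $\Pr(\theta\ge c(z))=0$, as there are no atoms. Equality with $\Pr(x(\theta)>z)>0$ would force $T'(z)=c(z)$ and hence $\Pr(\theta\ge c(z))>0$. So this unit is almost never bought.

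The case $z<0$ is symmetric. Fubini's theorem now determines $x(\theta)$ almost surely, and \eqref{eq:p} determines $p(\theta)$. \qed

\subsection{Proof of Proposition \ref{prop:size}(i) and the Upper Bounds}

Let $\Lambda>\sup|c|$. The pricing problems have the unique solutions $t^\pm(c)=(c\pm\Lambda)/2$. These lie inside the support, and $\tau$ rises strictly at every interior catalogue slant. So the menu of Proposition \ref{prop:menu} sells each catalogue bundle to an interval of types of positive length. Uniqueness gives (i).

For the upper bounds, note that the catalogue has at most one more element than $K$ has vertices. By Lemma \ref{lem:K}, $K$ is a planar section of $P$. So $K$ has at most two vertices, or at most as many vertices as $P$ has facets.

If $m=2$, each cell has at most two vertices, so $P\subset\R^3$ has at most $2n$. If $P$ is three-dimensional, Euler's formula gives at most $4n-4$ facets. Otherwise $K$ is a segment or a point, since $P$ does not lie in the plane $\mu=\mu_0$. Thus $\N(2,n)\le4n-3$.

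For general $m$ we use the upper bound theorem (McMullen, 1970) in the following form. For fixed $d$, a polytope of dimension at most $d$ with $N$ vertices has $O(N^{\lfloor d/2\rfloor})$ facets, and one with $N$ facets has $O(N^{\lfloor d/2\rfloor})$ vertices. From here on, implied constants depend only on $m$.

We claim that the cells have $O(n^{\lfloor m/2\rfloor})$ vertices in total, counted with multiplicity. A cell of dimension at most $m-2$ has $O(n^{\lfloor m/2\rfloor-1})$ vertices, so such cells satisfy the bound. Discard their actions, which does not change the other cells. Each remaining action is the unique best reply somewhere, so its cell varies continuously with the receiver's payoffs. A small perturbation therefore cannot reduce the number of vertices of that cell. Add small generic constants to the payoffs, so that at most $m$ actions tie at any belief. Every vertex of a cell lifts to a vertex of
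\[
\{(\mu,r):\mu\in\Delta(\Omega),\ \max_a v(a,\mu)\le r\le\bar r\},
\]
where $\bar r$ is large. This polytope has dimension $m$ and at most $n+m+1$ facets, and each of its vertices is counted at most $m$ times. The claim follows.

Thus $P$ has $O(n^{\lfloor m/2\rfloor})$ vertices and dimension at most $m+1$. It has $O(n^{\lfloor m/2\rfloor\lceil m/2\rceil})$ facets, and $\lfloor m/2\rfloor\lceil m/2\rceil=\lfloor m^2/4\rfloor$. \qed

\subsection{Proof of the Lower Bound in Proposition \ref{prop:size}(ii)}

Let $\mu_0=\half$ and use coordinates $(4\mu-2,x,y)$. Call the first coordinate the \emph{level}. Call a three-dimensional polytope with triangular facets \emph{admissible} if no vertex is at level zero, every facet crosses level zero, one facet faces down, and all others face up. Here up and down refer to the strict sign of the $y$-coordinate of the outward normal. The section of such a polytope at level zero has one edge per facet and a single lower edge. All of its vertices are therefore efficient.

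Start with the tetrahedron
\[
\mathsf a=(-2,0,0),\quad \mathsf b=(-1,12,0),\quad \mathsf c=(1,3,6),\quad \mathsf d=(2,0,0).
\]
Its section has vertices $(0,0)$, $(2,4)$, $(\frac{15}2,3)$ and $(8,0)$. So it is admissible, and $\mathsf{abd}$ faces down.

To \emph{stack} on an upward facet, choose a point at a nonzero level in its relative interior, raise the point slightly, and take the convex hull. The facet is replaced by three triangles, which face up. If the point is on the side of level zero that contains only one vertex of the facet, all three triangles cross level zero. Admissibility is then preserved.

Stack $\mathsf b'$ at level $-1$ on $\mathsf{acd}$, and then $\mathsf c'$ at level $1$ on $\mathsf{ab'd}$. For $j=2,\dots,n-2$ in turn, stack a point at level $-1/j$ on each of the two facets that contain the edge $\mathsf{cd}$. The result is admissible, with $2n$ vertices and $4n-4$ facets. It has one vertex at each of the levels $\pm2$, and two at each of $n-1$ intermediate levels.

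Let the receiver's payoffs be the affine pieces of a convex function with kinks at those $n-1$ levels. Divide the vertices among the $n$ actions so that each action receives one at each end of its cell. Define $(\beta,\alpha)(a,\cdot)$ as the affine function through the two vertices of $a$. Then $P$ is the polytope just built, and there are $4n-4$ efficient bundles.

The default action covers levels $[-1/(n-2),1]$. Give it $\mathsf c'$ and a left vertex other than $\mathsf b'$. These two do not span an edge, since the neighbors of $\mathsf c'$ are $\mathsf a$, $\mathsf b'$ and $\mathsf d$. The slant of the default and the slant of any efficient bundle are therefore different linear forms in the $x$-coordinates of the vertices. A small generic change in those coordinates preserves admissibility and makes the values differ. After the default is normalized to $(0,0)$, the neutral bundle is not efficient. So the catalogue has $4n-3$ elements. \qed

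\subsection{Proof of the Lower Bound in Proposition \ref{prop:size}(iii)}

For an integer $M\ge1$, let
\[
G_M(t)=\max_{i\in\{0,\dots,M\}}(2it-i^2)=t^2-\dist(t,\{0,\dots,M\})^2 .
\]
It has $M+1$ affine pieces on $[0,M]$, with slopes from $0$ to $2M$.

Fix integers $k,J\ge1$ and put $M_j=J(2J+1)^{j-1}$. For $t\in\R$ and
\[
\lambda=(t_1,\dots,t_{k-1},\rho_1,\dots,\rho_{k-1})\in\R^{2k-2},
\]
set $t_k=t$ and $\rho_k=-\sum_{j<k}\rho_j$. Let $W_1=G_J(t_1)$. For $j\ge2$, writing $M=M_{j-1}$, let
\[
W_j=\max_{s\in\{0,\dots,J\},\ e\in\{0,1\}}\Big\{2(2s+e)Mt_j-(2s+e)^2M^2+e(M^2-2Mt_{j-1})\Big\}.
\]
Define $\Phi_{k,J}(t,\lambda)=k\max_j(W_j+\rho_j)$. It is a maximum of $(2k-1)(J+1)$ affine functions.

\begin{lemma}[Folding]\label{lem:fold}
For $t\in[0,M_k]$ we have $\min_\lambda\Phi_{k,J}(t,\lambda)=G_{M_k}(t)$, and the minimizers can be chosen in a bounded set.
\end{lemma}

\begin{proof}
Minimizing over $\rho$ equalizes the terms $W_j+\rho_j$ and gives $\sum_jW_j$. We then minimize over $t_1,t_2,\dots$ in turn. It suffices to show that, with $M=M_{j-1}$,
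\begin{equation}\label{eq:fold}
\inf_{t_{j-1}}\,[W_j+G_M(t_{j-1})]=G_{M_j}(t_j)\quad\text{for all }t_j\in\R,
\end{equation}
with a minimizer in $[0,M]$ whenever $t_j\in[0,M_j]$.

Such a $t_j$ lies between two consecutive multiples of $M$. Let $u\in[0,M]$ be its distance to the even one, so that $M-u$ is its distance to the odd one. Then
\[
W_j=t_j^2-u^2+2M\max\{0,\,u-t_{j-1}\}.
\]
Since the slopes of $G_M$ lie in $[0,2M]$, the choice $t_{j-1}=u$ is optimal. The value is $t_j^2-\dist(u,\mathbb Z)^2=G_{M_j}(t_j)$.

The left side of \eqref{eq:fold} is convex in $t_j$, with slopes in $[0,2M_j]$. Both extreme slopes are already reached on $[0,M_j]$, so \eqref{eq:fold} extends to $\R$.
\end{proof}

Now put $d=m-1$, $k=\lceil m/2\rceil$ and $h=\lfloor m/2\rfloor$. For each integer $N\ge2$, we choose $J\ge N^h/2$ and build environments with $O(N)$ actions and state-independent payoffs whose values $V$ approximate $G_{M_k}$ pointwise on $[0,M_k]$.

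This is enough. When convex functions converge pointwise, their subgradients converge at interior points where the limit is differentiable. So a close approximation has at least $M_k+1>J^k\ge2^{-k}N^{hk}$ pieces, and hence that many efficient bundles. Normalizing the default subtracts an affine function from $V$ and does not affect the count. Adding strictly dominated actions covers all large $n$, and $\N\ge1$ covers the rest.

\medskip\noindent\textit{Step 1. A target problem.} As $2k-2\le d$, we may regard $\lambda$ as a vector in $\R^d$ by adding an unused coordinate if necessary. The affine functions defining $\Phi_{k,J}$ fall into $2k-1$ families $f=(j,e)$, where $e=0$ if $j=1$. Family $f$ consists of functions
\[
y_f(s)+t\,x_f(s)+\lambda\cdot\nu_f(s),\qquad s=0,\dots,J .
\]
Here $x_f$ and $\nu_f$ are affine in $s$, and $y_f(s)=\ell_f(s)-\kappa_fs^2$ with $\ell_f$ affine and $\kappa_f>0$. Let $S_f=\nu_f([0,J])\subset\R^d$, a segment or a point.

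Choose a simplex whose interior contains the origin and all the sets $S_f$, and call its vertices \emph{anchors}. Let $P^*$ be the convex hull of the points $(\nu_f(s),x_f(s),y_f(s))$, for all $f$ and $s=0,\dots,J$, and the points $(o,0,-\Gamma)$, for all anchors $o$. Take $\Gamma$ so large that $\lambda\cdot o\le\Gamma$ for the minimizers in Lemma \ref{lem:fold}. Since $G_{M_k}\ge0$, the lemma and linear programming duality give
\begin{equation}\label{eq:target}
\max\{y+\theta x:(0,x,y)\in P^*\}=G_{M_k}(\theta)\qquad\text{for }\theta\in[0,M_k].
\end{equation}

Call a finite collection of compact sets $S_i$ \emph{separated} if there are affine functions $\sigma_i$ with $\sigma_i>\sigma_{i'}$ on $S_i$ whenever $i'\ne i$. We check that the sets $S_f$ and the anchors are separated.

The $\rho$-coordinates of $\nu_{(j,e)}(s)$ depend only on $j$, and they form $k$ affinely independent points. So there is an affine function $\chi_j$ that equals one on the sets with index $j$ and zero on the other sets $S_f$. For $j\ge2$, a multiple $\xi_j$ of the $t_{j-1}$-coordinate equals $e$ on $S_{(j,e)}$. For large $\Gamma_1$, the functions
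\[
\sigma_{(j,0)}=\Gamma_1\chi_j,\qquad\sigma_{(j,1)}=\Gamma_1\chi_j+2\xi_j-1
\]
separate the sets $S_f$. For each anchor, use a large multiple of an affine function that is positive there and negative on all the other sets.

\medskip\noindent\textit{Step 2. Blocks and their assembly.} A \emph{block} is a finite set of affine functions on $\R^d$, viewed as the receiver's payoffs from some actions. The cell of an action is the set where its payoff is maximal within the block. Some actions are designated \emph{active}, and these must have nonempty compact cells. The others are \emph{fences}. For example, a \emph{point block} at $o$ has the active payoff $0$ and the fences $\pm(z_i-o_i)$, $i=1,\dots,d$. Its active cell is $\{o\}$.

Suppose we have several blocks whose unions of active cells are separated by functions $\sigma_i$. Take a simplex whose interior contains the origin and all active cells. Identify it with $\Delta(\Omega)$, and let the origin be the prior. If an action has payoff $\varphi$ in block $i$, give the receiver the payoff $\sigma_i+\delta\varphi$ from it. For small $\delta>0$ these payoffs are distinct. Moreover, each active action is a best reply exactly on its cell within its block.

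Give the sender $\beta=0$ and $\alpha=-\Gamma_2$ from every fence. Suppose that some test recommends only active actions. As $\Gamma_2\to\infty$, the probability of a fence under an optimal test tends to zero. By compactness, $V(\theta)$ converges to the value $V^{\rm act}(\theta)$ of the best test that recommends only active actions. So it suffices to make $V^{\rm act}$ approximate \eqref{eq:target}.

We will use the following fact. Suppose that compact convex sets $P_\varepsilon$ converge to $P_0$ in the Hausdorff metric, and that all of them contain the points $(o,0,-\Gamma)$. Then their sections at the origin converge. Indeed, the origin is interior to the simplex of anchors, so a small error in the belief coordinate can be corrected by putting a small weight on those points.

\medskip\noindent\textit{Step 3. The case $m\le3$.} Here $h=1$, and we take $J=N$. For each $f$ and $s$, place a point block within $\varepsilon$ of $\nu_f(s)$, and give its active action $(\beta,\alpha)=(x_f(s),y_f(s))$. Place a point block at each anchor, with $(\beta,\alpha)=(0,-\Gamma)$. Choose all the locations $o_i$ distinct. They are then separated by $\sigma_i(z)=2o_i\cdot z-\|o_i\|^2$. There are $O(N)$ actions, and $V^{\rm act}$ converges to \eqref{eq:target} as $\varepsilon\to0$.

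\medskip\noindent\textit{Step 4. A block that draws a long parabola.} From now on $m\ge4$. Let $I$ be the piecewise linear interpolation of $s\mapsto s^2$ at the integers. We construct a block with $O(N)$ actions, an integer $J\ge N^h/2$, and constants $b_a$ such that the set
\[
Y=\{(z_1,\,z_2+b_a): a\text{ active},\ z\text{ in the cell of }a\}
\]
satisfies
\begin{equation}\label{eq:Y}
\{(s,s^2):s=0,\dots,J\}\subseteq Y\subseteq\{(s,r):0\le s\le J,\ r\ge I(s)\}.
\end{equation}

Let $h_0=\lfloor d/2\rfloor\geq 1$ and $Q=N(2N+1)^{h_0-1}-1$. For $u\in\R$ and $\zeta\in\R^{2h_0-2}$, put
\[
\Psi(u,\zeta)=\Phi_{h_0,N}(u+\half,\zeta)-u .
\]
By Lemma \ref{lem:fold}, for $u\in[0,Q]$ we have
\[
\min_\zeta\Psi(u,\zeta)=G_{Q+1}(u+\half)-u=I(u),
\]
with a minimizer in some fixed box $\|\zeta\|_\infty\le\bar\zeta$. The polytope
\[
X=\{(u,r,\zeta):0\le u\le Q,\ \|\zeta\|_\infty\le\bar\zeta,\ \Psi(u,\zeta)\le r\le Q^2\}\subset\R^{2h_0}
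\]
is defined by $O(N)$ inequalities. Its projection on $(u,r)$ satisfies \eqref{eq:Y} with $Q$ in place of $J$.

If $m$ is odd, then $d=2h_0$ and $h_0=h$. Use one active action with payoff $0$, and a fence $\varphi$ for each inequality $\varphi\le0$ defining $X$. Take $z=(u,r,\zeta)$, $b_a=0$ and $J=Q$.

If $m$ is even, then $d=2h_0+1$ and $h_0=h-1$. We use the extra dimension to make $N$ copies of $X$ that share most of their fences. Take coordinates $(u,z_2,\zeta,\upsilon)$ on $\R^d$, and let $z_1=u+Q\upsilon$. With $C=2Q^2+1$, the active payoffs are
\[
r_i=z_2-2iQu+C(2i\upsilon-i^2),\qquad i=0,\dots,N-1 .
\]
The fences are the $O(N)$ affine functions whose maximum is $\Psi(u,\zeta)$, together with the functions $r_i+\varphi$ for each $i$ and each
\[
\varphi\in\{\pm(\upsilon-i),\ -u,\ u-Q,\ r_i-Q^2\}\cup\{\pm\zeta_l-\bar\zeta: l=1,\dots,2h_0-2\}.
\]
This makes $O(N)$ actions in all.

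The cell of $r_i$ is contained in the set $\{\upsilon=i,\ (u,r_i,\zeta)\in X\}$. Conversely, on this set, for $i'\ne i$,
\[
r_{i'}-r_i=-2(i'-i)Qu-C(i'-i)^2\le-|i'-i|,
\]
while each $\varphi$ attached to $i'$ is at most $|i'-i|$. So this set is exactly the cell of $r_i$. Put $b_i=(C+Q^2)i^2$. On the cell of $r_i$,
\[
z_1=u+iQ,\qquad z_2+b_i=r_i+2iQu+i^2Q^2 .
\]
Since $I(u+iQ)=I(u)+2iQu+i^2Q^2$, property \eqref{eq:Y} holds with $J=NQ$. For both parities, $J\ge N^h/2$.

\medskip\noindent\textit{Step 5. Placing the blocks.} Only the $k-1$ coordinates that correspond to $t_1,\dots,t_{k-1}$ can vary along a set $S_f$. That leaves $d-(k-1)=h\ge2$ coordinates that are constant on each $S_f$. Choose two of them. Denote them by superscripts $1$ and $2$, with unit vectors $\mathbf e^1$ and $\mathbf e^2$, and write $\nu_f^1$ and $\nu_f^2$ for their values on $S_f$.

For each family $f$, take an invertible affine map $A_f^\varepsilon:\R^d\to\R^d$ whose coefficients are within $\varepsilon^2$ of those of
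\[
z\mapsto\nu_f(z_1)+\varepsilon\,x_f(z_1)\,\mathbf e^1+\varepsilon\,[\ell_f(z_1)-\kappa_fz_2]\,\mathbf e^2 .
\]
Transport a copy of the block from Step 4 by this map. Give its active action $a$ the state-independent payoffs
\[
\beta_a=-\nu_f^1/\varepsilon,\qquad\alpha_a=-\nu_f^2/\varepsilon-\kappa_fb_a .
\]
At each anchor $o$, place a point block whose active action has $\beta=-o^1/\varepsilon$ and $\alpha=-o^2/\varepsilon-\Gamma$. For small $\varepsilon$ the active cells of copy $f$ lie close to $S_f$, so the functions from Step 1 still separate the blocks. Assemble them as in Step 2. There are $O(N)$ actions.

Posteriors average to the origin. Adding $(\mu^1,\mu^2)/\varepsilon$ to $(\beta,\alpha)$ at each belief $\mu$ therefore changes the bundle of no test. So $V^{\rm act}(\theta)$ is the maximum of $y+\theta x$ over the section at the origin of
\[
P_\varepsilon=\conv\{(\mu,\ \beta_a+\mu^1/\varepsilon,\ \alpha_a+\mu^2/\varepsilon):a\text{ active},\ \mu\in C_a\}.
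\]
The anchors contribute the points $(o,0,-\Gamma)$. At $\mu=A_f^\varepsilon(z)$, the generating point converges, uniformly on the cell, to
\[
\big(\nu_f(s),\ x_f(s),\ \ell_f(s)-\kappa_fr\big),\qquad\text{where }(s,r)=(z_1,z_2+b_a)\in Y .
\]
Hence $P_\varepsilon$ converges to the convex hull $P_0$ of these limit points and the anchor points. The first inclusion in \eqref{eq:Y} gives $P^*\subseteq P_0$. The second shows that every point of $P_0$ is obtained from a point of $P^*$ by weakly lowering $y$. So $P_0$ has the value \eqref{eq:target}, and $V^{\rm act}\to G_{M_k}$ on $[0,M_k]$. \qed

\subsection{Proof of Proposition \ref{prop:coercion} and Corollary \ref{cor:coercion}}

Take $c_1<c_2$, and let $\varphi(t)=(t-c_1)^+-(t-c_2)^+$. This function is nondecreasing, with values in $[0,c_2-c_1]$. For $t=t^+(c_1)$ we have $\pi^+(c_2)\ge(t-c_2)^+\Pr(\theta\ge t)$, so
\[
\pi^+(c_1)-\pi^+(c_2)\le\varphi(t)\Pr(\theta\ge t)\le\E\varphi(\theta).
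\]
In the same way, using $t=t^-(c_2)$,
\[
\pi^-(c_2)-\pi^-(c_1)\le[c_2-c_1-\varphi(t)]\Pr(\theta\le t)\le c_2-c_1-\E\varphi(\theta).
\]
Adding the two inequalities gives $\psi(c_1)\le\psi(c_2)$.

Fix a threat $(x_0,y_0)$. Subtracting it from every bundle leaves (IC) unchanged and restores (IR). The proof of Proposition \ref{prop:menu} applies to any convex polygon containing the origin. Applied to $K-(x_0,y_0)$, it gives the revenue $H(x_0)-[y_0-\yl(x_0)]$. So the optimal threats are the points $(x_0,\yl(x_0))$ at which $x_0$ maximizes $H$. The function $H$ is continuous and piecewise linear, with
\[
H'(z)=w(z)-\psi(c(z)).
\]
Since $w$ is nonincreasing and $\psi\circ c$ is nondecreasing, $H$ is concave. The stated conditions describe its maximizers.

In BK's model, $\yl(x)=\max\{-x,0\}$ between the slants of $L_0^*$ and $R_0^*$. On this range $w=1$ to the left of zero and $w=0$ to the right. Near zero, $c$ equals $\half$ in a balanced environment and $c_R$ in an unbalanced one. So the threat $(0,0)$ is optimal if and only if $\psi$ at this value lies in $[0,1]$, which proves (i).

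The threat in (ii) lies in the relative interior of the lower edge from $L_0^*$ to the origin, where $w=1$. It has the same slant as $R^*$, at which $c$ jumps from $\half$ to $c_R$. This proves (ii). \qed

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Amenta, N., and G. M. Ziegler (1999). Deformed products and maximal shadows of polytopes. \emph{Contemporary Mathematics} 223.

Balestrieri, F., S. Izmalkov, and J. Leao (2021). The market for surprises: Selling substitute goods through lotteries. \emph{Journal of the European Economic Association} 19.

Ben-Tal, A., and A. Nemirovski (2001). On polyhedral approximations of the second-order cone. \emph{Mathematics of Operations Research} 26.

Bergemann, D., A. Bonatti, and A. Smolin (2018). The design and price of information. \emph{American Economic Review} 108.

Boleslavsky, R., and A. Kolb (2024). The design and price of influence. arXiv:2408.03689.

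Dworczak, P., and E. V. Muir (2024). A mechanism-design approach to property rights. Working paper.

Figueroa, N., and V. Skreta (2009). The role of optimal threats in auction design. \emph{Journal of Economic Theory} 144.

Glosten, L. R. (1989). Insider trading, liquidity, and the role of the monopolist specialist. \emph{Journal of Business} 62.

Jehiel, P., B. Moldovanu, and E. Stacchetti (1996). How (not) to sell nuclear weapons. \emph{American Economic Review} 86.

Jullien, B. (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory} 93.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.

Lahr, P., and A. Niemeyer (2024). Extreme points in multi-dimensional screening. arXiv:2412.00649.

Lahr, P., A. Niemeyer, and M. Pycia (2026). Complex menus in discriminatory pricing. arXiv:2611.07128.

Lewis, T. R., and D. E. M. Sappington (1989). Countervailing incentives in agency problems. \emph{Journal of Economic Theory} 49.

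Loertscher, S., and E. V. Muir (2024). Optimal Hotelling auctions. Working paper.

McMullen, P. (1970). The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17.

Mussa, M., and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18.

Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Pernoud, A., and F. Yang (2025). Bundling against learning. Working paper.

Wilson, R. B. (1993). \emph{Nonlinear Pricing}. Oxford University Press.

Yang, F. (2026). Screening frontiers. arXiv:2602.20087.

Yarotsky, D. (2017). Error bounds for approximations with deep ReLU networks. \emph{Neural Networks} 94.

\endgroup
\end{document}
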